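\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\def\ket#1{|#1\rangle}
\def\eps{\varepsilon}
\def\RE{\mathrm{Re}\,}
\def\IM{\mathrm{Im}\,}

\begin{document}
\title{A study on the approach to a perfect two-photon sign flip with a single atom in a passive linear network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately one two-level atom can reverse the sign of a two-photon pulse without time-dependent control. For the bare one-dimensional atom, the smallest error over all pulse shapes is exactly $1/4$. We therefore couple the atom to $N$ lossless linear resonator modes, and give an explicit network and pulse for which the error is at most $Ce^{-\sqrt N/2}$. An error $\eps$ is thus reached with one atom and $O(\log^2(1/\eps))$ modes, and no network improves on this order for the same pulse spectrum. The mechanism is a power-law edge in the spectra of both the atom and the pulse. For any fixed pulse whose spectrum vanishes nowhere, such as a Gaussian, the error is bounded away from zero over all networks.\\[0.3cm]
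{\it Keywords:} One-dimensional atom, Two-photon wavefunction, Nonlinear sign gate, Passive quantum gate, Rational approximation.
\end{abstract}

\section{INTRODUCTION}
A device that reverses the sign of the two-photon component of a pulse, and leaves the one-photon component alone, supplies the interaction needed for deterministic logic with photons. The simplest candidate is a two-level atom coupled to a one-dimensional field. Kojima, Hofmann, Takeuchi and Sasaki \cite{kojima} compared Gaussian pulses of lengths $10/\Gamma$ and $1/\Gamma$, where $\Gamma$ is the dipole relaxation rate, and found a negative two-photon amplitude throughout the shorter pulse. However, this negative wavefunction differs in shape from the product of two one-photon outputs, and the difference is an error of the gate. It is therefore natural to ask how small this error can be made with the same single atom.

A localized passive scatterer cannot produce an exact conditional phase \cite{shapiro,xu}, and comparisons of particular pulse shapes for the bare atom give large errors \cite{nishitani,nysteen}. High fidelities can be obtained with active elements, such as mode-selective conversion and pulse reversal \cite{ralph,yang} or modulated cavities \cite{krastanov}. A recent proposal reaches 99.2\% with 17 scatterings separated by phase modulation \cite{pettersson}. Passive arrays \cite{brod,schrinski,levy} reduce the error by adding nonlinear elements, and the reported decrease is a power of their number. The closest earlier work is that of Tian and Chen \cite{tian}, who proposed a passive node of one emitter and a few cavities, based on time-reversal symmetric transport, and reported fidelities above 99\% with four cavities. To our knowledge, it has not been proved that such a node can reach an arbitrarily small error, and no bound on its required size is known.

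In this paper, we prove that it can, with an error that falls faster than any power of the number of linear modes. In section \ref{sec:model}, we solve the two-photon problem for an atom in a general network and separate the error into a shape component and a phase component. In section \ref{sec:bare}, we find the optimal pulse for the bare atom. In section \ref{sec:edge}, we construct networks of $N$ modes with an error of at most $Ce^{-\sqrt N/2}$, which is our main result. In section \ref{sec:limits}, we show that the order $\sqrt N$ of the exponent is optimal for the pulse spectrum used, and that the error cannot tend to zero for Gaussian pulses. Section \ref{sec:summary} discusses the results and their costs.

\section{MODEL AND THEORY}\label{sec:model}
\subsection{Model of an atom in a linear network}
The atom has the lowering operator $a_0=\sigma_-$, the resonator modes have bosonic operators $a_1,\dots,a_N$, and the one-dimensional field has operators $b_\omega$. Frequencies are measured from an optical reference frequency. With $\hbar=1$,
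\begin{equation}
H=\int d\omega\,\omega\, b_\omega^\dagger b_\omega+\sum_{j,k=0}^N h_{jk}a_j^\dagger a_k
+\sum_{j=0}^N\int\frac{d\omega}{\sqrt{2\pi}}\left(c_ja_j^\dagger b_\omega+\text{h.c.}\right),
\end{equation}
where $h$ is a constant Hermitian matrix and $c$ is a constant vector. We call this system a network of $N$ modes. We assume that no excitation is trapped forever, so that all eigenvalues of $K=h-\frac i2cc^\dagger$ lie in the open lower half-plane. The bare atom of \cite{kojima} is the case $N=0$, $h=0$, $c=\sqrt{2\Gamma}$.

In the following, a bar denotes complex conjugation, $*$ denotes convolution, and $\|\cdot\|_q$ is the $L^q$ norm, with $\|\cdot\|=\|\cdot\|_2$. The letter $C$ denotes positive numerical constants that may change from line to line.

\subsection{Solution of the one- and two-photon dynamics}
For one photon with the normalized wavefunction $\phi(t)=(2\pi)^{-1/2}\int d\omega\,\phi(\omega)e^{-i\omega t}$, the vector of internal amplitudes obeys $\dot\psi=-iK\psi-ic\phi(t)$, and the output is $\phi(t)-ic^\dagger\psi(t)$. Hence $\phi_{\rm out}(\omega)=r(\omega)\phi(\omega)$, and the amplitude of the excited atom is $\xi(t)=\int d\omega\, g(\omega)\phi(\omega)e^{-i\omega t}$, where
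\begin{equation}
r(\omega)=1-ic^\dagger(\omega-K)^{-1}c,\qquad
g(\omega)=\frac{1}{\sqrt{2\pi}}\left[(\omega-K)^{-1}c\right]_0 ,\qquad |r|=1.
\end{equation}
In the basis of incoming scattering states, the one-photon evolution $U(t)$ is multiplication by $e^{-i\omega t}$, and the excited atom $\ket e$ has the wavefunction $\bar g(\omega)$. We call $\rho=|g|^2$ the line shape of the atom. It has unit integral, and
\begin{equation}
G(t)=\langle e|U(t)\ket e=\int d\omega\,\rho(\omega)e^{-i\omega t}.
\end{equation}

Two excitations evolve as free bosons, except that the state $\ket{e,e}$ is forbidden \cite{zheng,shi}. We impose this constraint by adding a source term $k(t)\ket{e,e}$ to $\partial_t\ket\Psi$. For an input wavefunction $\Phi(\omega_1,\omega_2)$,
\begin{equation}
\ket{\Psi(t)}=U(t)^{\otimes2}\ket\Phi+\int_{-\infty}^t d\tau\,k(\tau)\,U(t-\tau)^{\otimes2}\ket{e,e}.\label{eq:duhamel}
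\end{equation}
The condition $\langle e,e\ket{\Psi(t)}=0$ is a convolution equation for $k$. Its solution is $k(t)=-\int dE\,e^{-iEt}A(E)/P(E)$, where
\begin{align}
A(E)&=\int d\omega\,g(\omega)g(E-\omega)\Phi(\omega,E-\omega),\\
P(E)&=\int_0^\infty dt\,G(t)^2e^{iEt}=\pi\sigma(E)+i\,{\rm P.V.}\!\int dE'\,\frac{\sigma(E')}{E-E'},\qquad \sigma=\rho*\rho.\label{eq:P}
\end{align}
For every network, $P$ is rational, behaves as $i/E$ at infinity, and is analytic with positive real part in the closed upper half-plane. Letting $t\to\infty$ in eq.~(\ref{eq:duhamel}), we obtain
\begin{equation}
\Psi_{\rm out}(\omega_1,\omega_2)=r(\omega_1)r(\omega_2)\left[\Phi(\omega_1,\omega_2)-2\pi\,\bar g(\omega_1)\bar g(\omega_2)\frac{A(E)}{P(E)}\right],\label{eq:out}
\end{equation}
with $E=\omega_1+\omega_2$. The derivation applies to smooth, rapidly decaying inputs, and the result extends to all inputs by unitarity.

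\subsection{Components of the error}
From now on, both photons occupy the same pulse, $\Phi=\phi\otimes\phi$. We define the error of the sign flip by
\begin{equation}
\eps=\tfrac14\left\|\Psi_{\rm out}+\phi_{\rm out}\otimes\phi_{\rm out}\right\|^2=\tfrac12(1+\RE\beta),\qquad
\beta=\langle\phi_{\rm out}\otimes\phi_{\rm out}\ket{\Psi_{\rm out}}.\label{eq:eps}
\end{equation}
A linear device has $\eps=1$ and a perfect sign flip has $\eps=0$. No postselection is involved, and a relative delay between the one- and two-photon outputs counts as an error. Two such devices in an interferometer form a controlled-$Z$ gate. With $\phi_{\rm out}$ as the reference mode, its process fidelity is $|3-\beta|^2/16$ \cite{pettersson}, which is at least $1-\eps$.

Let $Q$ be the orthogonal projector onto wavefunctions of the form $F(E)\bar g(\omega_1)\bar g(\omega_2)$, so that $Q\Phi=(\bar g\otimes\bar g)A/\sigma$. It commutes with multiplication by functions of $E$. With $\delta(E)=\arg P(E)\in(-\pi/2,\pi/2)$, we have $1-2\pi\sigma/P=-\bar P/P=-e^{-2i\delta}$, and eq.~(\ref{eq:out}) becomes
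\begin{equation}
\Psi_{\rm out}=(r\otimes r)\Big[\underbrace{(1-Q)\Phi}_{\text{no interaction}}\ \underbrace{-\ e^{-2i\delta(E)}Q\Phi}_{\text{interaction}}\Big].\label{eq:components}
\end{equation}
It follows that $\eps=\|(1-Q)\Phi\|^2+\|\sin\delta\,Q\Phi\|^2$. We denote the power spectrum of the pulse by $p=|\phi(\omega)|^2$ and the distribution of the total frequency by $\mu=p*p$, and set
\begin{equation}
\eps_{\rm shape}=\|(1-Q)\Phi\|^2,\qquad \eps_{\rm phase}=\int dE\,\mu(E)\sin^2\delta(E).
\end{equation}
Since $\eps_{\rm phase}=\|\sin\delta\,(1-Q)\Phi\|^2+\|\sin\delta\,Q\Phi\|^2$,
\begin{equation}
\max(\eps_{\rm shape},\eps_{\rm phase})\le\eps\le\eps_{\rm shape}+\eps_{\rm phase}.\label{eq:split}
\end{equation}

\subsection{Realization of a given atomic response}\label{sec:realize}
Let $w_0,\dots,w_N$ be points in the lower half-plane, not necessarily distinct. Every function $g$ with $\|g\|=1$ that is a polynomial of degree at most $N$ divided by $\prod_j(\omega-w_j)$ is the response of a network of $N$ modes.

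To see this, consider a cascade of one-sided cavities, with $c_j=(-2\,\IM w_j)^{1/2}$, $K_{jj}=w_j$, $K_{jk}=-ic_jc_k$ for $j>k$, and $K_{jk}=0$ for $j<k$. The matrix $h=K+\frac i2cc^\dagger$ is Hermitian, and forward substitution gives
\begin{equation}
g_j(\omega)\equiv\frac{[(\omega-K)^{-1}c]_j}{\sqrt{2\pi}}=\frac{c_j}{\sqrt{2\pi}\,(\omega-w_j)}\prod_{k<j}\frac{\omega-\bar w_k}{\omega-w_k},\qquad
r=\prod_{k=0}^N\frac{\omega-\bar w_k}{\omega-w_k}.
\end{equation}
The $g_j$ are the classical Takenaka--Malmquist functions. They are orthonormal, as is seen by closing the contour in the upper half-plane, so they span the $(N+1)$-dimensional space under consideration. Thus $g=\sum_j\bar v_jg_j$ for a unit vector $v$. We rewrite $h$ and $c$ in an orthonormal basis whose zeroth vector is $v$, and let the atom take the place of this zeroth mode. The resulting network has the response $g$ and the same $r$.

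\subsection{Definition of input pulses}
With $Z_s=\int_0^\infty dx\,x^{s-1}e^{-x}$, we define an edge pulse of length $T$ as any pulse with the power spectrum
\begin{equation}
p_T(\omega)=T^{1/4}\omega^{-3/4}e^{-T\omega}/Z_{1/4}\quad\text{for }\omega>0,\qquad p_T(\omega)=0\quad\text{for }\omega<0.\label{eq:pulse}
\end{equation}
The total frequency then has the distribution $\mu(E)=(T/\pi E)^{1/2}e^{-TE}$ for $E>0$. The unchirped edge pulse $\phi=\sqrt{p_T}$ is proportional to $(1+2it/T)^{-5/8}$ in time.

\section{RESPONSE OF THE BARE ATOM}\label{sec:bare}
{\it For the bare atom, $\eps\ge1/4$ for every pulse, whatever its length, detuning or chirp. Up to a delay and a constant phase, equality holds precisely for}
\begin{equation}
\phi(t)=\sqrt{\frac{3\Gamma}{8}}\;\frac{e^{-\Gamma t}}{\cosh^2\Gamma t}.\label{eq:best}
\end{equation}

To derive this result, we set $\Gamma=1$. Then $1/P=2-iE$ and $\xi(t)^2=\int dE\,A(E)e^{-iEt}$. Eqs.~(\ref{eq:out}) and (\ref{eq:eps}) and Parseval's identity give
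\begin{equation}
\eps=1-\pi\int dE\,|A|^2\,\RE\frac1P=1-I,\qquad I=\int dt\,|\xi(t)|^4 .
\end{equation}
Since $\dot\xi+\xi=-i\sqrt2\,\phi$, the normalization of the pulse reads $\int dt\,(|\dot\xi|^2+|\xi|^2)=2$. The maximization of $I$ is a case of an inequality of Sz.-Nagy \cite{nagy}, and it can be carried out directly. With $y=|\xi|$ and $m=\max y^2$,
\begin{equation}
2-\frac Im\ \ge\int dt\left[\dot y^2+y^2\Big(1-\frac{y^2}m\Big)\right]\ge2\int dt\,|\dot y|\,y\sqrt{1-\frac{y^2}m}\ \ge\ \frac{4m}3,
\end{equation}
where the last step uses the fact that $y$ rises from $0$ to $\sqrt m$ and returns to $0$. Hence $I\le2m-4m^2/3\le3/4$.

Equality requires $m=3/4$, a constant phase of $\xi$, and a single rise and fall with $|\dot y|=y(1-y^2/m)^{1/2}$. The normalization excludes a plateau at the maximum, so $y=\sqrt{3/4}/\cosh(t-t_0)$. This gives eq.~(\ref{eq:best}).

The optimal pulse thus has a length of order $1/\Gamma$, as the comparison in \cite{kojima} suggests. However, its overlap $\beta$ is only $-1/2$.

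\section{RESPONSE OF AN ATOM WITH A SPECTRAL EDGE}\label{sec:edge}
\subsection{Explanation of the sign flip in terms of an ideal line shape}
The shape error vanishes for the time-reversed emission pulse $\phi=\bar g$, a choice in the spirit of \cite{tian}. This pulse covers the whole atomic line, over which $\delta(E)$ varies. However, the shape error also vanishes for $\phi\propto e^{-\lambda\omega}\bar g$, because $e^{-\lambda\omega_1}e^{-\lambda\omega_2}$ depends only on $E$. If the line has a sharp lower edge, a large $\lambda$ confines the pulse to that edge. If the edge is a power law, it has no frequency scale, and $\delta(E)$ tends to a constant.

Let us therefore evaluate eq.~(\ref{eq:P}) for the line shape $\omega^{s-1}e^{-\omega}/Z_s$ on $\omega>0$, where $0<s<1/2$ and the width of the line is the unit of frequency. In this case $G(t)=(1+it)^{-s}$. We substitute $u=1+it$ and deform the path so that it runs from $1$ to $0$ and then along the upper side of the negative axis. For $E>0$, this gives
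\begin{equation}
P(E)=ie^{-E}\left[e^{-2\pi is}Z_{1-2s}E^{2s-1}+\int_0^1du\,u^{-2s}e^{Eu}\right].\label{eq:Ps}
\end{equation}
The factor $-\bar P/P$ in eq.~(\ref{eq:components}) tends to $e^{4\pi is}$ as $E\to0$. The exponent of the edge thus sets the nonlinear phase, and a sign flip corresponds to $s=1/4$.

We label the quantities of this ideal line by the index $\infty$. For positive arguments,
\begin{equation}
\rho_\infty=\frac{\omega^{-3/4}e^{-\omega}}{Z_{1/4}},\qquad
\RE P_\infty=\sqrt{\frac\pi E}\,e^{-E},\qquad
0\le\tan\delta_\infty\le2\sqrt{\frac E\pi}\,e^{E}.\label{eq:ideal}
\end{equation}
The edge pulse has the required form, since $\sqrt{p_T}=T^{1/8}e^{-(T-1)\omega/2}\sqrt{\rho_\infty}$. Only the phase error remains, and for $T\ge4$ it obeys
\begin{equation}
\int dE\,\mu\sin^2\delta_\infty\le\frac4\pi\int dE\,\mu\,Ee^{2E}=\frac{2\,T^{1/2}}{\pi(T-2)^{3/2}}\le\frac CT.\label{eq:idealerror}
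\end{equation}

\subsection{Construction of a finite network}\label{sec:finite}
The ideal line is not rational, so no finite network has it exactly. Our main result is that a few modes approximate it well enough.

{\it For every $N$ and $T$, there are a network of at most $N$ modes and an edge pulse of length $T$ for which}
\begin{equation}
\eps\le C\,e^{-\sqrt N/2}.\label{eq:main}
\end{equation}

The network is defined as follows. Let $M=\lfloor(N+1)/2\rfloor$, and set
\begin{gather}
z_j=M\,e^{-2\pi j/\sqrt M}\,e^{i\pi/4},\qquad B(\omega)=\prod_{j=0}^{M-1}\frac{\omega-z_j}{\omega-\bar z_j},\\
f_M(\omega)={\cal N}\sum_{j=0}^{M-1}\IM\frac{z_j^{5/8}e^{-z_j/2}}{\omega-z_j},
\end{gather}
where ${\cal N}>0$ makes $\|f_M\|=1$. The real function $f_M$ has simple poles at $z_j$ and $\bar z_j$. The product $g=Bf_M$ therefore has only the $M$ double poles $\bar z_j$, and it vanishes at infinity. By section \ref{sec:realize}, it is the response of a network of $2M-1\le N$ modes, with $r=B^2$ and line shape $\rho_M=f_M^2$. The input pulse is $\phi=\bar B\sqrt{p_T}$.

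A common rescaling of all frequencies leaves $\eps$ unchanged, so it is enough to prove eq.~(\ref{eq:main}) for one value of $T$ for each $M$. Since $\eps\le1$, we may also assume that $M$ is large.

\paragraph{Approximation of the line.}
Let $f_\infty=\sqrt{\rho_\infty}$, $d=0.78<\pi/4$, and $\eta=e^{-d\sqrt M}$. We first show that
\begin{equation}
\|f_M-f_\infty\|\le C\eta,\qquad \|f_M\|_{5/2}\le C.\label{eq:approx}
\end{equation}
The method is rational approximation with geometrically spaced points \cite{newman}, in the form of a quadrature rule \cite{stenger}. Let $f(z)=Z_{1/4}^{-1/2}z^{-3/8}e^{-z/2}$. The Cauchy integral of $f$ around the sector $|\arg z|<\pi/4$ equals $f(\omega)$ for $\omega>0$ and zero for $\omega<0$. The two rays give complex conjugate contributions, so that
\begin{equation}
f_\infty(\omega)=\frac1\pi\,\IM\int_{-\infty}^\infty du\,V_u(\omega),\qquad V_u(\omega)=\frac{zf(z)}{\omega-z},\qquad z=e^{u+i\pi/4}.\label{eq:cauchy}
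\end{equation}
In the strip $|\IM u|\le d$, both $\RE z$ and $\IM z$ exceed a fixed positive multiple of $|z|$. Since $\|(\omega-z)^{-1}\|_q$ is proportional to $(\IM z)^{1/q-1}$, there is a constant $\nu>0$ such that, in this strip,
\begin{equation}
\|V_u\|\le C|z|^{1/8}e^{-\nu|z|},\qquad \|V_u\|_{5/2}\le C|z|^{1/40}e^{-\nu|z|}.\label{eq:V}
\end{equation}

We use the following theorem \cite[Theorem 5.1]{trefethen}. Suppose that a function is analytic for $|\IM u|<d$, tends to zero uniformly as $|u|\to\infty$ in this strip, and has an absolute integral of at most $W$ along each horizontal line. Then the trapezoidal rule of step $\Delta$ on the real line has an error of at most $2W/(e^{2\pi d/\Delta}-1)$.

We apply it to the inner product of $V_u$ with an arbitrary unit vector, taking $\Delta=2\pi/\sqrt M$ and the nodes $u_j=\ln M-j\Delta$ for all integers $j$. The trapezoidal sum for eq.~(\ref{eq:cauchy}) is then within $C\eta$ of $f_\infty$ in $L^2$. By eq.~(\ref{eq:V}), the terms with $j<0$ contribute at most $Ce^{-\nu M/2}$, and those with $j\ge M$ contribute at most $CM^{1/8}e^{-\pi\sqrt M/4}$. Both amounts are at most $C\eta$. The remaining terms form $f_M$, up to a normalization factor that must consequently be $1+O(\eta)$. This proves the first bound in eq.~(\ref{eq:approx}). The second follows from $\Delta\sum_j\|V_{u_j}\|_{5/2}\le C$.

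\paragraph{The shape error.}
Let $F(E)=T^{1/4}e^{-(T-1)E/2}$ for $E>0$, and $F=0$ otherwise. The input is $\Phi=F\cdot(\bar Bf_\infty)^{\otimes2}$, while $F\cdot(\bar Bf_M)^{\otimes2}$ lies in the range of $Q$. Since $|B|=1$ and $|F|\le T^{1/4}$,
\begin{equation}
\eps_{\rm shape}\le T^{1/2}\,\|f_\infty^{\otimes2}-f_M^{\otimes2}\|^2\le CT^{1/2}\eta^2.\label{eq:shape}
\end{equation}

\paragraph{The phase error.}
Eq.~(\ref{eq:approx}) and $\rho_\infty\in L^{5/4}$ imply that $\|\rho_M-\rho_\infty\|_1\le C\eta$ and $\|\rho_M+\rho_\infty\|_{5/4}\le C$. The Hilbert transform in eq.~(\ref{eq:P}) is bounded on $L^{5/4}$ by the theorem of M.~Riesz. Together with Young's convolution inequality, this gives
\begin{equation}
\|P_M-P_\infty\|_{5/4}\le C\,\|(\rho_M-\rho_\infty)*(\rho_M+\rho_\infty)\|_{5/4}\le C\eta.
\end{equation}
The distance from $P_\infty$ to the line through $0$ and $P_M$ is $|P_\infty\sin(\delta_M-\delta_\infty)|$, and it is at most $|P_M-P_\infty|$. Therefore
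\begin{equation}
\sin^2(\delta_M-\delta_\infty)\le|\sin(\delta_M-\delta_\infty)|^{5/4}\le\frac{|P_M-P_\infty|^{5/4}}{|P_\infty|^{5/4}}.
\end{equation}
For $E>0$ and $T\ge4$, eq.~(\ref{eq:ideal}) shows that
\begin{equation}
\frac{\mu(E)}{|P_\infty(E)|^{5/4}}\le CT^{1/2}E^{1/8}e^{-(T-5/4)E}\le CT^{3/8}.
\end{equation}
Using $\sin^2\delta_M\le2\sin^2\delta_\infty+2\sin^2(\delta_M-\delta_\infty)$ and eq.~(\ref{eq:idealerror}), we obtain
\begin{equation}
\eps_{\rm phase}\le C\left(T^{-1}+T^{3/8}\eta^{5/4}\right).\label{eq:phase}
\end{equation}

We now choose $T=\eta^{-10/11}$. Eqs.~(\ref{eq:split}), (\ref{eq:shape}) and (\ref{eq:phase}) then give $\eps\le C\eta^{10/11}$. Since $M\ge N/2$ and $10d/(11\sqrt2)>1/2$, eq.~(\ref{eq:main}) follows.

\subsection{Restoration of the input pulse shape}\label{sec:restore}
In the network above, the photons enter in the mode $\bar B\sqrt{p_T}$ and leave in the mode $B\sqrt{p_T}$. Both spectral phases can be supplied or removed by empty cavities.

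A one-sided cavity with the complex resonance $\bar z$ multiplies the spectrum by $(\omega-z)/(\omega-\bar z)$. Consider a cascade of such cavities with $z=z_j+2\pi m/D$, for $0\le j<M$ and $0<|m|\le J$. By the product formula for the sine, its transfer function converges pointwise as $J\to\infty$ to
\begin{equation}
\bar B(\omega)\prod_{j=0}^{M-1}\frac{\sin[D(\omega-z_j)/2]}{\sin[D(\omega-\bar z_j)/2]}
=\bar B(\omega)\prod_{j=0}^{M-1}\left[-e^{iD(\omega-\RE z_j)}+O(e^{-D\,\IM z_j})\right].
\end{equation}
All these transfer functions have unit modulus, so the convergence also holds in norm on any given pulse. For large $D$, and then large $J$, the cascade acts as $\bar B$ to any desired accuracy, apart from a delay and a constant phase that a phase plate removes.

We place one such filter before the network and one after it. The first converts $\sqrt{p_T}$ into $\bar B\sqrt{p_T}$, and the second converts $B\sqrt{p_T}$ into $\sqrt{p_T}$. Every stage is unitary and commutes with delays, so the errors add at most in norm. Up to a common delay, the complete passive device performs
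\begin{equation}
\alpha_0\ket0+\alpha_1\ket1+\alpha_2\ket2\ \longrightarrow\ \alpha_0\ket0+\alpha_1\ket1-\alpha_2\ket2
\end{equation}
on the photon number states of the unchirped edge pulse. The error in norm is at most $2\sqrt\eps$ plus an arbitrarily small amount. The filter cavities are not included in $N$.

\section{LIMITS ON THE RESPONSE OF ANY NETWORK}\label{sec:limits}
\subsection{Number of modes required for an edge pulse}
{\it For every network of $N$ modes and every edge pulse, with any spectral phase,}
\begin{equation}
\eps\ge C^{-1}e^{-4\pi\sqrt N}.\label{eq:lower}
\end{equation}

The reason is that a rational function cannot reproduce an edge more accurately than this. We adapt Newman's argument for the function $|x|$ \cite{newman}. For any complex $z$,
\begin{equation}
\int_0^\infty\frac{dx}x\left|\ln\left|\frac{x-z}{x+z}\right|\right|\le\int_0^\infty\frac{dx}x\ln\left|\frac{x+1}{x-1}\right|=\frac{\pi^2}2,\label{eq:newman}
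\end{equation}
because at fixed $|z|$ the integrand is largest for real $z$.

Rescale to $T=1$, and suppose that $\eps\le e^{-L}$ with $L$ large. Since $\eps_{\rm shape}\le\eps$, there is an $E\in[2,3]$ for which $R(x)=|(Q\Phi)(x,E-x)|$ satisfies
\begin{equation}
\int dx\,\big(R(x)-|\Phi(x,E-x)|\big)^2\le e^{-L}.
\end{equation}
The function $|\Phi(x,E-x)|$ vanishes for $x<0$, and it exceeds a numerical constant $2\gamma>0$ for $0<x<1$. Within $0<x<1$, the set where $R(x)<\gamma$ therefore has length at most $e^{-L}/\gamma^2$, and the set where $R(-x)>e^{-L/4}$ has length at most $e^{-L/2}$.

In the measure $dx/x$, the interval $e^{-L/2}<x<1$ has size $L/2$, and these two sets remove at most $2$ from it. On the rest, $R(x)/R(-x)\ge\gamma e^{L/4}$. On the other hand, $R$ is a nonzero multiple of $|g(x)g(E-x)|$, and this rational function has at most $4N+2$ zeros and poles in total. Applying eq.~(\ref{eq:newman}) to each of them gives
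\begin{equation}
\left(\frac L2-2\right)\left(\frac L4+\ln\gamma\right)\le\int_0^\infty\frac{dx}x\left|\ln\frac{R(x)}{R(-x)}\right|\le(2N+1)\pi^2.
\end{equation}
Hence $L\le4\pi\sqrt N+C$, which proves eq.~(\ref{eq:lower}).

\subsection{Residual error for Gaussian and other pulses}
{\it Let $p$ be a power spectrum that is positive almost everywhere. Then there is an $\eps_0(p)>0$ such that $\eps\ge\eps_0(p)$ for every network, of any size, and for every spectral phase.}

Suppose instead that $\eps\to0$ along a sequence of networks and spectral phases labelled by $n$. We pass to subsequences where necessary. Since $\mu>0$ and $\eps_{\rm phase}\to0$, the phases $\delta_n$ tend to zero almost everywhere. They are bounded, so they also tend to zero in $L^2$ with the weight $dE/(1+E^2)$.

The function $\ln P_n=\ln|P_n|+i\delta_n$ is analytic in the closed upper half-plane and grows only logarithmically. We map the half-plane onto the unit disc, with $i$ going to the center. Parseval's identity for the resulting power series gives
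\begin{equation}
\int\frac{dE}{1+E^2}\,\ln^2\left|\frac{P_n(E)}{P_n(i)}\right|\le\int\frac{dE}{1+E^2}\,\delta_n(E)^2\to0 .
\end{equation}
With $\chi_n=|P_n(i)|/\pi$ and $\pi\sigma_n=|P_n|\cos\delta_n$, it follows that $\sigma_n/\chi_n\to1$ almost everywhere.

Next, we write
\begin{equation}
|Q_n\Phi_n|^2(x,y)=\mu_n(x+y)\,\frac{\rho_n(x)\rho_n(y)}{\sigma_n(x+y)},
\end{equation}
where $\mu_n=|A_n|^2/\sigma_n$ is the distribution of the total frequency in $Q_n\Phi_n$. Since $\eps_{\rm shape}\to0$, the left-hand side tends to $p(x)p(y)$ and $\mu_n$ tends to $\mu$, both in $L^1$ and hence almost everywhere along a subsequence. Consequently,
\begin{equation}
\frac{\rho_n(x)\rho_n(y)}{\chi_n}\to\frac{p(x)p(y)}{\mu(x+y)}\qquad\text{almost everywhere.}
\end{equation}
The left-hand side is a product of a function of $x$ and a function of $y$, so the limit satisfies $\mu(x+y)\mu(x'+y')=\mu(x+y')\mu(x'+y)$. Equivalently, $\mu(E)\mu(E'+u)=\mu(E')\mu(E+u)$ for almost all $E$, $E'$ and $u$. Integration over $u$ gives $\mu(E)=\mu(E')$. A probability density on the whole line cannot be constant, and this contradiction proves the statement.

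The class of networks is invariant under shifts and rescalings of frequency. A single positive lower bound therefore applies to Gaussian pulses of all lengths and detunings. The argument does not give its value, and it does not exclude high fidelities at finite size such as those reported in \cite{tian}.

\section{SUMMARY AND CONCLUSION}\label{sec:summary}
We have determined how closely one two-level atom can approach a perfect two-photon sign flip in a passive device. The bare atom is limited to an error of $1/4$. In a linear network, the same atom reaches any error $\eps>0$ with $O(\log^2(1/\eps))$ modes. The network gives the atomic line an edge proportional to $\omega^{-3/4}$, at which the nonlinear phase is $\pi$, and the pulse can be concentrated at this edge without a shape error. For the edge pulse, the best error with $N$ modes lies between $C^{-1}e^{-4\pi\sqrt N}$ and $Ce^{-\sqrt N/2}$. For a fixed pulse whose spectrum vanishes nowhere, no sequence of networks removes the error.

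These results concern a lossless model and the limit of small error, and we claim no advantage over the design of \cite{tian} at small $N$. The small number of modes has a cost in time. The linewidths in our network span a ratio of about $e^{2\pi\sqrt M}$, and the intensity of the unchirped pulse decays only as $|t|^{-5/4}$, so the required lifetimes and time windows grow as powers of $1/\eps$. Restoring the input mode also takes the additional empty cavities of section \ref{sec:restore}. It remains open whether a pulse spectrum whose shape changes with $N$ can improve on the order $\sqrt N$ of the exponent. Since the error depends on the network only through $g$, eq.~(\ref{eq:components}) may also be a convenient starting point for optimizing small devices.

\end{document}
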